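\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}

\title{Approximating Optimum Online for Capacitated Allocation\\ via Random Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online capacitated resource allocation, resources drawn from known distributions arrive one at a time, and each can serve several offline users. Braun, Kesselheim, Pollner and Saberi showed that a polynomial-time algorithm can obtain a $0.5115$ fraction of the welfare of the optimal online algorithm, even with stochastic rewards. Their proof tracks the positive correlation between pairs of users over time, and their algorithm estimates its own acceptance probabilities by simulation.

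We give a short, self-contained proof of their theorem, with the slightly better ratio $20/39 > 0.5128$. Every user draws one random threshold at the start, which decides when it begins to accept proposals. Since the thresholds are independent, a union bound replaces the correlation analysis. The algorithm needs no simulation, and a single argument covers general distributions, arbitrary capacities and stochastic rewards.
\end{abstract}

\section{Introduction}

We consider the problem of assigning $n$ offline users to $T$ resources that arrive online. Each resource draws a capacity and a value for every user from a known distribution. Once these are revealed, an algorithm must decide for good which of the remaining users the resource will serve. The objective is the expected social welfare, the total value of the assignments made. With unit capacities this is online Bayesian bipartite matching. Larger capacities model a shared ride, or a page with several advertising slots.

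Against the offline optimum, the best possible ratio is $1/2$ \cite{KS78,FGL15}. Papadimitriou, Pollner, Saberi and Wajc \cite{PPSW21} studied the approximability of a different benchmark, the optimal \emph{online} algorithm with unlimited computation. For unit capacities, they showed that approximating it within some constant is PSPACE-hard, and that a ratio of $0.51$ can be achieved in polynomial time.

Braun, Kesselheim, Pollner and Saberi \cite{BKPS24} were the first to pass $1/2$ for general capacities, with a ratio of $1/2+\kappa$ for $\kappa=0.0115$. The obstacle they identified is that one resource can take many users at once, so the availabilities of different users become positively correlated. The core of their proof is a bound on how this correlation grows. This suggests the following question.

\begin{mdframed}
\emph{Can one beat $1/2$ for general capacities without following the joint evolution of the users?}
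\end{mdframed}

We show that one can, with a much shorter proof and no loss in the constant.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{thm}\label{thm:intro}
Online capacitated allocation admits a polynomial-time algorithm with expected welfare at least $\frac{20}{39}=\frac12+\frac1{78}$ times that of the optimal online algorithm. The same holds with stochastic rewards.
\end{thm}
\end{mdframed}

With \emph{stochastic rewards}, an allocation succeeds only with a known probability, and a user whose allocation fails stays available. Since $1/78>0.0115$, Theorem~\ref{thm:intro} implies Theorems~1.1 and~1.2 of \cite{BKPS24}. We know of no better ratio for this problem.

\subsection{Our Techniques}

\paragraph{LP relaxation.}
We round the LP of \cite{BKPS24}, which extends that of \cite{PPSW21,TT22}. For each user $i$ and time $t$, its solution gives a number $y_{i,t}\in[0,1]$, the fraction of $i$ used up before $t$. The LP's online constraint says that resource $t$ requests $i$ with probability at most $1-y_{i,t}$, whatever its realization.

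\paragraph{Thresholds and seats.}
User $i$ draws a threshold $\theta_i$ uniformly from $[-1,0.95]$, and is \emph{ready} at time $t$ if it is still free and $\theta_i\le y_{i,t}$. A resource of capacity $c$ is split into $c$ seats. Each seat samples a first and a second candidate according to the LP, and goes to the first candidate if that user is ready. Users become ready at the same rate at which ready users leave, so $i$ is ready with probability exactly $20/39$ as long as $y_{i,t}\le 0.95$. After that point the probability may drop. To compensate, a free user with a high threshold then also accepts, as a second candidate, a seat that the first candidate left empty.

\paragraph{Analyzing the algorithm.}
We must show that, reasonably often, the second candidate $i$ is free while the first candidate $k$ is not ready. To do so, we condition on $\theta_i$ being high. Then $i$ has only recently started to accept proposals, so it is free with probability well above $1/2$. User $k$ is still ready with probability at most $20/39$, because its threshold is independent of $\theta_i$. The first probability exceeds the second by a constant, and this gap is all that we need.

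\subsection{Positive Correlation Need Not Be Tracked}

Our users can be positively correlated, which is unavoidable when rounding this LP beyond $1/2$ \cite{BKPS24}. However, the argument just sketched holds under any dependence between the two events. This removes three parts of the proof in \cite{BKPS24}.
\begin{itemize}[itemsep=2pt]
\item There is no induction on the probability that two users are both free. Our only induction concerns one user and takes a few lines.
\item Proposals need not be negatively dependent, so pivotal sampling is not needed. One uniform random number per resource suffices.
\item No acceptance probability depends on the distribution of the algorithm's state. Hence there is no Monte Carlo estimation, no error propagation and no computer-checked inequality.
\end{itemize}
General distributions and stochastic rewards also need no separate treatment.

\subsection{Additional Related Work}

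For unit capacities, the ratio of \cite{PPSW21} was improved in \cite{SW21,BDL22,NSW23}, and then to $0.678$ in \cite{BDPSW25}. Sun, Tang and Wang \cite{STW26} obtain $1/2+\Omega(1)$ for submodular valuations by rounding an online configuration LP. Their class of valuations is broader than ours and includes capacitated allocation with deterministic rewards. Oliveira, Singh and Singla \cite{OSS26} obtain $2/3$ when the items are divisible.

Several of our ingredients are borrowed. Making two proposals, and reserving the second for ``late'' pairs, follows \cite{PPSW21,BKPS24}; two-choice algorithms for stochastic matching go back to \cite{FMMM09}. Keeping a user willing to accept with a constant probability is the principle of Alaei's magician \cite{Ala14} and of related online contention resolution schemes \cite{EFGT20}. Indeed, thresholds drawn from $[-1,1]$ would be just another implementation of the $1/2$-selectable single-item scheme. Our candidates come from Madow's systematic sampling \cite{Mad49}, and obtaining the second candidate by shifting the first is an idea from i.i.d.\ stochastic matching \cite{MGS12,JL14}. What we believe to be new is the use of independent thresholds in place of a correlation bound. The proof does not rely on any of the cited results.

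\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the model, the LP and the sampling routine. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:analysis} its analysis. Section~\ref{sec:conclusion} lists open questions.

\section{Formal Problem Statement and Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
The users are $1,\dots,n$, and resource $t$ arrives in round $t=1,\dots,T$. Each resource has a finite list of possible \emph{types}, given in the input. Resource $t$ has type $j$ with probability $p_{t,j}>0$, independently of the other resources. The type specifies a capacity $c_{t,j}\in\{0,\dots,n\}$ and, for each user $i$, a value $v_{i,t,j}\ge0$ and a success probability $q_{i,t,j}\in[0,1]$. Larger capacities can be lowered to $n$, and a resource that does not show up is a type of capacity zero.

All users are initially \emph{free}. After seeing that resource $t$ has type $j$, the algorithm \emph{allocates} to it a set of at most $c_{t,j}$ free users. The allocation of each such user $i$ succeeds independently with probability $q_{i,t,j}$. On success, $i$ adds $v_{i,t,j}$ to the welfare $\SW$ and \emph{leaves}. Otherwise $i$ remains free. Deterministic rewards are the case $q\equiv1$. We write $\opton$ for the largest expected welfare of any online algorithm.

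\paragraph{LP relaxation.}
We write the LP of \cite{BKPS24} in terms of conditional probabilities. The variable $z_{i,t,j}$ stands for the probability of allocating $i$ to $t$, given that $t$ has type $j$. With the abbreviations
\[
\mu_{i,t}:=\sum_j p_{t,j}\,q_{i,t,j}\,z_{i,t,j}
\qquad\text{and}\qquad
y_{i,t}:=\sum_{s<t}\mu_{i,s},
\]
the program is
\begin{align}
\max\quad & \sum_{i,t,j} p_{t,j}\,q_{i,t,j}\,v_{i,t,j}\,z_{i,t,j} \tag{LP}\label{LP}\\
\text{s.t.}\quad & \sum_i z_{i,t,j}\le c_{t,j} && \text{for all } t,j, \label{eq:capacity}\\
& 0\le z_{i,t,j}\le 1-y_{i,t} && \text{for all } i,t,j. \label{eq:online}
\end{align}

\begin{obs}\label{obs:relax}
$\OPT\eqref{LP}\ge\opton$.
\end{obs}
\begin{proof}
Let $z$ consist of the conditional allocation probabilities of an optimal online algorithm. Then the objective equals $\opton$, and \eqref{eq:capacity} holds because capacities are respected. User $i$ leaves in round $s$ with probability $\mu_{i,s}$, so it is free at the start of round $t$ with probability $1-y_{i,t}$. This event is independent of the type of $t$ and is necessary for allocating $i$ to $t$, which gives \eqref{eq:online}.
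\end{proof}

From now on $z$ is an optimal solution, so $\mu_{i,t}$ and $y_{i,t}$ are fixed numbers. By \eqref{eq:online}, all of $z_{i,t,j}$, $\mu_{i,t}$ and $y_{i,t}$ lie in $[0,1]$. Moreover, for every $a\le1$,
\begin{equation}\label{eq:tail}
\sum_{s<t\,:\;y_{i,s}\ge a}\mu_{i,s}\;\le\;1-a,
\end{equation}
because a nonempty sum of this form equals $y_{i,t}-y_{i,s_0}$, where $s_0$ is its first index.

\subsection{Systematic Sampling}\label{sec:sampling}

Let $z_1,\dots,z_n\in[0,1]$ have sum at most an integer $c$. User $i$ \emph{owns} the interval $\big[\sum_{k<i}z_k,\ \sum_{k\le i}z_k\big)$. The rest of $[0,c)$ is owned by a dummy $\bot$. Draw $U$ uniformly from $[0,1)$ and let $U':=(U+\frac12)\bmod 1$. For each \emph{seat} $\ell\in\{0,\dots,c-1\}$, the \emph{first candidate} is the owner of $\ell+U$, and the \emph{second candidate} is the owner of $\ell+U'$.

\begin{obs}\label{obs:sampling}
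Every user $i$ satisfies the following.
\begin{enumerate}[label=\textup{(P\arabic*)},itemsep=2pt]
\item User $i$ is the first candidate of at most one seat, and is a first candidate with probability $z_i$. The same holds for second candidates.\label{P1}
\item If $z_i\le1/2$, then $i$ is never both a first candidate and a second candidate, whether of the same seat or of different seats.\label{P2}
\end{enumerate}
\end{obs}
\begin{proof}
A half-open interval in $[0,c)$ of length $z_i\le1$ contains at most one of the points $\ell+U$, and contains $z_i$ of them in expectation. The same applies to $U'$, which is also uniform. For \ref{P2}, any two points $\ell+U$ and $\ell'+U'$ are at distance at least $1/2$.
\end{proof}

\section{The Algorithm: One Threshold per User}\label{sec:alg}

Call a pair $(i,t)$ \emph{early} if $y_{i,t}\le0.95$, and \emph{late} otherwise. For a late pair, Constraint~\eqref{eq:online} gives $z_{i,t,j}<0.05$ for every type $j$, so Property~\ref{P2} applies to $i$ in round $t$.

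Given its threshold $\theta_i$, a user $i$ who is free at the start of round $t$ is
\begin{itemize}[itemsep=2pt]
\item \emph{ready} in round $t$ if $\theta_i\le y_{i,t}$, and
\item \emph{on standby} in round $t$ if $(i,t)$ is late and $\theta_i>0.7$.
\end{itemize}
A user can be both. Users who have left are neither, and the same goes for $\bot$.

\begin{algorithm}[H]
\caption{}\label{alg}
\begin{algorithmic}[1]
\State Solve \eqref{LP} for $z$
\State For each user $i$, draw $\theta_i$ independently and uniformly from $[-1,\,0.95]$
\For{each round $t$}
  \State Observe the type $j$ of resource $t$
  \State Sample candidates for its $c_{t,j}$ seats from $(z_{i,t,j})_i$ as in Section~\ref{sec:sampling}, using a fresh $U_t$
  \For{each seat}
    \If{its first candidate is ready}
      \State Allocate the first candidate to $t$ \Comment{first proposal}
    \ElsIf{its second candidate is on standby}
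      \State Allocate the second candidate to $t$ \Comment{second proposal}
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{obs}\label{obs:feasible}
Algorithm~\ref{alg} produces a feasible allocation and runs in polynomial time.
\end{obs}
\begin{proof}
Only free users are allocated, and each seat takes at most one of them. By \ref{P1}, a user could take two seats in one round only by accepting both a first and a second proposal. The latter requires a late pair, for which \ref{P2} rules this out.

The LP has polynomial size. Each $\theta_i$ and $U_t$ matters only through comparisons with polynomially many rational numbers computed from $z$, so drawing it amounts to sampling from an explicit finite distribution.
\end{proof}

\section{Analysis: A $20/39$-Approximation}\label{sec:analysis}

Let $\gamma:=1/1.95=20/39$, which is the density of each threshold. By Observation~\ref{obs:feasible}, the next statement implies Theorem~\ref{thm:intro}.

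\begin{thm}\label{thm:main}
For all $i,t,j$, Algorithm~\ref{alg} satisfies
\[
\Pr[\,i\text{ is allocated to }t\mid t\text{ has type }j\,]\;\ge\;\gamma\cdot z_{i,t,j}.
\]
Consequently, $\E[\SW]\ge\gamma\cdot\opton$.
\end{thm}

\paragraph{Outline.}
For early pairs, first proposals alone give the bound (Section~\ref{sec:early}). For late pairs they may fall slightly short, and second proposals make up the difference (Section~\ref{sec:late}). Both cases use an upper bound on the probability of being ready, which we prove last (Section~\ref{sec:ready}).

\paragraph{Notation.}
Let $R_{i,t}$ and $S_{i,t}$ be the events that $i$ is ready and on standby in round $t$, respectively. Put
\[
\delta:=\Pr[\theta_i>0.7]=\gamma/4=5/39 .
\]
The \emph{history} before round $t$ consists of all thresholds and everything that happened in rounds $1,\dots,t-1$. It determines who is ready and who is on standby in round $t$, and it is independent of the pair consisting of $U_t$ and the type of $t$.

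\begin{obs}\label{obs:leave}
Given any history before round $t$, user $i$ leaves in round $t$
\begin{itemize}[itemsep=2pt]
\item via a first proposal with probability exactly $\mu_{i,t}$ if it is ready, and $0$ otherwise;
\item via a second proposal with probability at most $\mu_{i,t}$ if it is on standby, and $0$ otherwise.
\end{itemize}
\end{obs}
\begin{proof}
Type $j$ occurs with probability $p_{t,j}$. By \ref{P1}, user $i$ is then a first candidate with probability $z_{i,t,j}$, in which case it is allocated if ready, and succeeds with probability $q_{i,t,j}$. Summing over $j$ gives $\mu_{i,t}$. The count for second proposals is the same, except that the seat may already be taken.
\end{proof}

The proof of the following lemma uses only Observation~\ref{obs:leave}.

\begin{lemma}\label{lem:ready}
For every user $k$ and round $t$, we have $\Pr[R_{k,t}\mid(\theta_i)_{i\ne k}]\le\gamma$. In particular, $\Pr[R_{k,t}]\le\gamma$, and $\Pr[R_{k,t}\mid\theta_i]\le\gamma$ for every $i\neq k$.
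\end{lemma}

\subsection{Analysis for Early Pairs}\label{sec:early}

A user with $\theta_i\le y_{i,t}$ is ready in round $t$ unless it has already left. By Observation~\ref{obs:leave}, it leaves in round $s$ with probability at most $\mu_{i,s}(\Pr[R_{i,s}]+\Pr[S_{i,s}])$. Summing over $s<t$ and applying Lemma~\ref{lem:ready}, we get for every pair $(i,t)$
\begin{equation}\label{eq:balance}
\Pr[R_{i,t}]\;\ge\;\Pr[\theta_i\le y_{i,t}]-\gamma\, y_{i,t}-\sum_{s<t}\mu_{i,s}\Pr[S_{i,s}].
\end{equation}

\begin{obs}\label{obs:early}
If $(i,t)$ is early, then $\Pr[R_{i,t}]\ge\gamma$.
\end{obs}
\begin{proof}
Here $\Pr[\theta_i\le y_{i,t}]=\gamma(1+y_{i,t})$. All pairs $(i,s)$ with $s<t$ are early too, so the sum in \eqref{eq:balance} vanishes.
\end{proof}

\subsection{Analysis for Late Pairs}\label{sec:late}

\begin{lemma}\label{lem:late}
If $(i,t)$ is late, then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
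\item $\Pr[R_{i,t}]\ge1-\gamma-\delta/20$, and
\item $\Pr[S_{i,t}\wedge\neg R_{k,t}]\ge\delta/4$ for every $k\ne i$, including $k=\bot$.
\end{enumerate}
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on resource $t$ having type $j$, and on $U_t$. This fixes all candidates in round $t$ and does not change the distribution of the history.

If $i$ is a first candidate, it is allocated with probability at least $\Pr[R_{i,t}]$. By \ref{P1}, this case has probability $z_{i,t,j}$ over the choice of $U_t$. So for early pairs we are done by Observation~\ref{obs:early}.

For late pairs, consider also the case that $i$ is the second candidate of some seat. This case has probability $z_{i,t,j}$ by \ref{P1}, and is disjoint from the previous one by \ref{P2}. In particular, the seat's first candidate is some fixed $k\ne i$, and $i$ is allocated whenever $S_{i,t}\wedge\neg R_{k,t}$ holds. Adding the two cases and using Lemma~\ref{lem:late}, the probability of allocating $i$ given type $j$ is at least
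\[
z_{i,t,j}\left(1-\gamma-\frac{\delta}{20}+\frac{\delta}{4}\right)
= z_{i,t,j}\left(\frac{19}{39}+\frac15\cdot\frac{5}{39}\right)
=\gamma\cdot z_{i,t,j}.
\]

Finally, multiply the bound for $(i,t,j)$ by $p_{t,j}\,q_{i,t,j}\,v_{i,t,j}$ and sum. Together with Observation~\ref{obs:relax}, this gives $\E[\SW]\ge\gamma\cdot\OPT\eqref{LP}\ge\gamma\cdot\opton$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:late}\,(i)]
In \eqref{eq:balance}, we now have $\Pr[\theta_i\le y_{i,t}]=1$ and $y_{i,t}\le1$. The probability $\Pr[S_{i,s}]$ is at most $\delta$, and is zero unless $y_{i,s}>0.95$. Hence the sum is at most $\delta/20$, by \eqref{eq:tail} with $a=0.95$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:late}\,(ii)]
Condition on $\theta_i=\theta$ for some $\theta\in(0.7,\,0.95]$. Then $i$ is on standby in round $t$ unless it has left, so $S_{i,t}\wedge\neg R_{k,t}$ can fail in only three ways.
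\begin{itemize}[itemsep=2pt]
\item User $i$ left via a first proposal in a round $s<t$. This requires $y_{i,s}\ge\theta$, so it has probability at most $1-\theta$, by Observation~\ref{obs:leave} and \eqref{eq:tail}.
\item User $i$ left via a second proposal in a round $s<t$. This requires $y_{i,s}>0.95$, so it has probability at most $0.05$, for the same reason.
\item Candidate $k$ is ready in round $t$. This has probability at most $\gamma$ by Lemma~\ref{lem:ready}, and is impossible if $k=\bot$.
\end{itemize}
By the union bound, $\Pr[S_{i,t}\wedge\neg R_{k,t}\mid\theta_i=\theta]\ge\theta-0.05-\gamma$. The threshold falls in $(0.7,\,0.95]$ with probability $\delta$, and its mean on this interval is $0.825$. As $\gamma<0.52$, we conclude that
\[
\Pr[S_{i,t}\wedge\neg R_{k,t}]\;\ge\;\delta\,(0.825-0.05-\gamma)\;\ge\;\delta/4. \qedhere
\]
\end{proof}

\subsection{Bounding Readiness: Proof of Lemma~\ref{lem:ready}}\label{sec:ready}

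\begin{proof}
Fix all thresholds other than $\theta_k$, and take all probabilities conditioned on them. The threshold $\theta_k$ remains uniform on $[-1,\,0.95]$. We use induction on $t$, starting from $\Pr[R_{k,1}]=\Pr[\theta_k\le0]=\gamma$.

If $k$ is ready in round $t+1$, then either it was ready in round $t$ and did not leave, or $y_{k,t}<\theta_k\le y_{k,t+1}$. By Observation~\ref{obs:leave}, the first event has probability at most $(1-\mu_{k,t})\Pr[R_{k,t}]$. The second asks $\theta_k$ to lie in an interval of length $\mu_{k,t}$, so it has probability at most $\gamma\,\mu_{k,t}$. Therefore
\[
\Pr[R_{k,t+1}]\;\le\;(1-\mu_{k,t})\,\gamma+\gamma\,\mu_{k,t}\;=\;\gamma. \qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

Independent thresholds reduce the task of beating $1/2$ for capacitated allocation to estimates about one user at a time. The argument also shows how little of the online constraint is needed. Beyond the bounds $y_{i,t}\le1$ and $z_{i,t,j}\le1$, it uses only that $z_{i,t,j}\le1/2$ for late pairs.

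We chose the constants $0.95$ and $0.7$ to keep the arithmetic short. No rounding of \eqref{LP} can guarantee more than $3/4$ of its value \cite{BKPS24}, and $0.678$ is achievable for unit capacities \cite{BDPSW25}. Can general capacities be brought close to these numbers? It would also be interesting to know whether thresholds give a similarly short proof for submodular valuations \cite{STW26}.

\begin{thebibliography}{FMMM09}

\bibitem[Ala14]{Ala14}
Saeed Alaei.
\newblock Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
\newblock {\em SIAM Journal on Computing}, 43(2):930--972, 2014.

\bibitem[BDL22]{BDL22}
Mark Braverman, Mahsa Derakhshan, and Antonio Molina Lovett.
\newblock Max-weight online stochastic matching: Improved approximations against the online benchmark.
\newblock In {\em EC}, pages 967--985, 2022.

\bibitem[BDP$^+$25]{BDPSW25}
Mark Braverman, Mahsa Derakhshan, Tristan Pollner, Amin Saberi, and David Wajc.
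\newblock New philosopher inequalities for online Bayesian matching, via pivotal sampling.
\newblock In {\em SODA}, 2025. arXiv:2407.15285.

\bibitem[BKPS24]{BKPS24}
Alexander Braun, Thomas Kesselheim, Tristan Pollner, and Amin Saberi.
\newblock Approximating optimum online for capacitated resource allocation.
\newblock In {\em EC}, 2024. arXiv:2406.07757.

\bibitem[EFGT20]{EFGT20}
Tomer Ezra, Michal Feldman, Nick Gravin, and Zhihao Gavin Tang.
\newblock Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models.
\newblock In {\em EC}, pages 769--787, 2020.

\bibitem[FGL15]{FGL15}
Michal Feldman, Nick Gravin, and Brendan Lucier.
\newblock Combinatorial auctions via posted prices.
\newblock In {\em SODA}, pages 123--135, 2015.

\bibitem[FMMM09]{FMMM09}
Jon Feldman, Aranyak Mehta, Vahab Mirrokni, and S.~Muthukrishnan.
\newblock Online stochastic matching: Beating $1-1/e$.
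\newblock In {\em FOCS}, pages 117--126, 2009.

\bibitem[JL14]{JL14}
Patrick Jaillet and Xin Lu.
\newblock Online stochastic matching: New algorithms with better bounds.
\newblock {\em Mathematics of Operations Research}, 39(3):624--646, 2014.

\bibitem[KS78]{KS78}
Ulrich Krengel and Louis Sucheston.
\newblock On semiamarts, amarts, and processes with finite value.
\newblock {\em Probability on Banach Spaces}, 4:197--266, 1978.

\bibitem[Mad49]{Mad49}
William G. Madow.
\newblock On the theory of systematic sampling, II.
\newblock {\em Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem[MGS12]{MGS12}
Vahideh H. Manshadi, Shayan Oveis Gharan, and Amin Saberi.
\newblock Online stochastic matching: Online actions based on offline statistics.
\newblock {\em Mathematics of Operations Research}, 37(4):559--573, 2012.

\bibitem[NSW23]{NSW23}
Joseph Naor, Aravind Srinivasan, and David Wajc.
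\newblock Online dependent rounding schemes.
\newblock arXiv:2301.08680, 2023.

\bibitem[OSS26]{OSS26}
Thiago Oliveira, Mohit Singh, and Sahil Singla.
\newblock Philosopher and prophet inequalities for divisible items.
\newblock arXiv:2607.11742, 2026.

\bibitem[PPSW21]{PPSW21}
Christos Papadimitriou, Tristan Pollner, Amin Saberi, and David Wajc.
\newblock Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
\newblock In {\em EC}, pages 763--764, 2021.

\bibitem[STW26]{STW26}
Enze Sun, Zhihao Gavin Tang, and Yifan Wang.
\newblock Combinatorial philosopher inequalities.
\newblock In {\em SODA}, 2026. arXiv:2510.10039.

\bibitem[SW21]{SW21}
Amin Saberi and David Wajc.
\newblock The greedy algorithm is not optimal for on-line edge coloring.
\newblock In {\em ICALP}, pages 109:1--109:18, 2021.

\bibitem[TT22]{TT22}
Alfredo Torrico and Alejandro Toriello.
\newblock Dynamic relaxations for online bipartite matching.
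\newblock {\em INFORMS Journal on Computing}, 2022.

\end{thebibliography}

\end{document}
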